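\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\def\mn{\bigskip\noindent}
\def\ZZ{{\bf Z}}
\def\la{\lambda}
\def\ee{\epsilon}
\def\BB{{\cal B}}
\newcommand{\loc}[1]{\langle #1\rangle}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}

\begin{document}
\title{The location of the phase transition in two spatial models for immune response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two models of Schinazi and Schweinsberg in which pathogens on $\ZZ^d$ give birth at rate $\la$, mutate with probability $r$, and are killed one type at a time. When each type dies at rate one, we show that the transition from extinction to survival takes place for $r$ of order $\la^{-d}$, in every dimension. When each type dies at a rate equal to its size, we prove survival for $r\geq C\la^{-1/2}$, which is the right order for $d=1$. In both models, survival requires $\la$ to exceed the critical value of the contact process by an amount at least of order $1-r$.
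\end{abstract}

\section{Introduction and results}

How often must a pathogen mutate in order to escape an immune system that destroys one type at a time? Schinazi and Schweinsberg (2008) showed that in two spatial models the pathogens die out if mutations are rare enough and can survive if almost every birth is a mutation. Our aim is to locate the transition between these two behaviors.

\subsection{The spatial models}

A site of $\ZZ^d$ holds at most one pathogen, and at time zero there is just one pathogen, at the origin. A pathogen gives birth on each empty neighboring site at rate $\la$. With probability $r$ the child is a mutant and starts a type never seen before. Otherwise it is a clone and inherits the type of its parent. All members of a type die together. The two models differ in how fast this happens, and we keep their original names.

\mn {\bf Model S2}: Each type dies at rate $1$.

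\mn {\bf Model S3}: A type with $n$ members dies at rate $n$.

\bigskip
Let $\theta(\la,r)$ be the probability that there are pathogens at all times. For $r=1$ both models reduce to the contact process, whose critical value we denote by $\la_c$; see Liggett (1999). If $\la\leq\la_c$, then $\theta(\la,r)=0$ for all $r$. This is due to Schinazi and Schweinsberg (2008) for Model S3 and to Liggett, Schinazi and Schweinsberg (2008) for Model S2. Since $\theta$ is not known to be monotone in either parameter, for $\la>\la_c$ we define two critical values,
$$r_-(\la)=\inf\{r:\theta(\la,r)>0\},\qquad r_+(\la)=\sup\{r:\theta(\la,r)=0\}.$$
The pathogens die out for every $r<r_-$ and survive with positive probability for every $r>r_+$. Theorem 4 of Schinazi and Schweinsberg (2008) says that $0<r_-\leq r_+<1$ in both models. It gives no information on how these numbers depend on $\la$. For instance, it leaves open whether survival is possible at all when $r=1/2$.

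\subsection{Large birth rates}

Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. Our main result gives the order of both critical values for Model S2.

\begin{Theo}\label{S2thm}
Consider Model S2 on $\ZZ^d$ for $d\geq1$, and let $\la>\la_c$.
\begin{enumerate}
\item If $r\leq c\la^{-d}$, then the pathogens die out.
\item For all $r>0$, we have $\theta(\la,r)\geq 1-C(r\la^d)^{-c}$.
\end{enumerate}
In particular, $c\la^{-d}\leq r_-(\la)\leq r_+(\la)\leq C\la^{-d}$ for all $\la>\la_c$.
\end{Theo}

\begin{Theo}\label{S3thm}
Consider Model S3 on $\ZZ^d$ for $d\geq1$, and let $\la>\la_c$.
\begin{enumerate}
\item We have $r_-(\la)\geq 1/(2d\la)$. If $d=1$, then $r_-(\la)\geq c\la^{-1/2}$.
\item We have $r_+(\la)\leq C\la^{-1/2}$.
\end{enumerate}
\end{Theo}

Thus, in both models, any positive mutation probability allows the pathogens to escape if they reproduce fast enough.

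\subsection{Birth rates near the critical value}

As $\la$ decreases to $\la_c$, nearly every birth has to be a mutation.

\begin{Theo}\label{critthm}
Fix $\la_0>\la_c$. There are positive constants $c$ and $C$, depending on $d$ and $\la_0$, such that the following hold for $\la_c<\la\leq\la_0$.
\begin{enumerate}
\item For Models S2 and S3 with $d\geq1$, we have $r_-(\la)\geq 1-C(\la-\la_c)$.
\item For Model S3 with $d\geq1$, and for Model S2 with $d=1$, we have $r_+(\la)\leq 1-c(\la-\la_c)$.
\end{enumerate}
\end{Theo}

Part 1 makes the comparison with the contact process strict: for each $r<1$, the pathogens die out for some $\la>\la_c$. In one dimension the three theorems determine the order of both $r_\pm$ and $1-r_\pm$ over the whole range of $\la$. We write $f\asymp g$ if $cg\leq f\leq Cg$.

\begin{Cor}
Let $d=1$. For all $\la>\la_c$,
$$\frac{r_\pm(\la)}{1-r_\pm(\la)}\asymp\frac1{\la-\la_c}\quad\mbox{in Model S2},\qquad
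\frac{r_\pm(\la)}{1-r_\pm(\la)}\asymp\frac{\sqrt\la}{\la-\la_c}\quad\mbox{in Model S3}.$$
\end{Cor}

\subsection{Discussion}

The exponents have a simple explanation. A type of age $t$ has at most about $(\la t)^d$ members, so in Model S2 it produces at most about $r\la^d$ mutants on average. Theorem \ref{S2thm} says that, up to a constant, the pathogens survive as soon as this number exceeds one. The difficulty in proving this is that the process is not attractive, and that a single death can empty a region of any size. The block construction of Schinazi and Schweinsberg (2008) avoids both problems by taking $r$ so close to $1$ that a block contains no clones. In the regime of Theorem \ref{S2thm}, almost every birth is a clone.

The closest earlier work is that of Liggett, Schinazi and Schweinsberg (2008), who obtained explicit conditions for survival and extinction of Model S2 on a homogeneous tree. We borrow two ideas from them, the count of descendant types in Section 2 and the use of submodularity in Section 5. A variant in which a type is protected by its living ancestors was studied by Grejo et al.\ (2024) and by Lopes and Rold\'an-Correa (2025). Among the other tools, the hierarchy of sparse errors in Section 3 goes back to G\'acs (1986); see also Durand, Romashchenko and Shen (2012). The supermartingale bounds there are a localized form of the upper probabilities of Shafer and Vovk (2001). Lemma \ref{forest} views types as percolation clusters of the genealogy, as Bertoin (2022) did for a non-spatial epidemic. The comparison of derivatives in Section 5 follows the strategy of Aizenman and Grimmett (1991).

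Three questions remain open. First, Schinazi and Schweinsberg conjectured that $r_-=r_+$. We do not prove this, although our results show that $r_+/r_-$ is bounded uniformly in $\la$ for Model S2, and for Model S3 when $d=1$. Second, the bounds in Theorem \ref{S3thm} do not match for $d\geq2$. We expect the order to be $\la^{-d/(d+1)}$, because a type that grows like a ball reaches size about $\la^{d/(d+1)}$ before dying. Third, part 2 of Theorem \ref{critthm} should also hold for Model S2 when $d\geq2$.

Section 2 proves the first parts of Theorems \ref{S2thm} and \ref{S3thm}, and Sections 3 and 4 prove their second parts. Theorem \ref{critthm} is proved in Section 5.

\section{Analysis for small mutation probabilities}

We build both models from a Poisson process $\Pi$. Each site receives \emph{marks} at rate $1$. Each ordered pair of neighbors $x,y$ receives \emph{arrows} $x\to y$ at rate $\la$, independently labeled \emph{mutant} with probability $r$ and \emph{clonal} otherwise. An arrow from an occupied site to an empty one produces a birth of the indicated kind. We regard an arrow $x\to y$ at time $t$ as located at $(y,t)$. The first member of a type is its \emph{founder}. In Model S2, a type dies at the next mark on the site of its founder. In Model S3, it dies at the next mark on any site it occupies. Let $A_t$ be the set of occupied sites at time $t$.

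A \emph{chain} is a sequence of arrows at increasing times that traces a self-avoiding path. The probability that a chain of $n$ arrows starts from a given site and lies in a given time interval of length $s$ is at most
\begin{equation}\label{speed}
(2d\la s)^n/n!\leq e^{-n}\qquad\mbox{if }n\geq 2e^2d\la s.
\end{equation}

\begin{proof}[Proof of part 1 of Theorems \ref{S2thm} and \ref{S3thm}]
Suppose that, given the history up to the founding of any type, its members produce on average at most $m<1$ mutants. Then the expected number of types in the $n$th generation is at most $m^n$. Only finitely many types appear, and the pathogens die out.

Each birth is a mutation with probability $r$. Hence the expected number of mutants produced by a type is $r/(1-r)$ times the expected number of clones. In Model S2, the lifetime of a type is exponential with mean $1$ and independent of the arrows. Each member is joined to the founder by a chain lying within this lifetime. By (\ref{speed}), the expected final size of the type is at most $C(1+\la)^d\leq C\la^d$. So we may take $m<1$ when $r\leq c\la^{-d}$.

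In Model S3, a type of size $n$ dies at rate $n$ and produces mutants at rate at most $2d\la rn$, so we may take $m=2d\la r$. If $d=1$, the type occupies an interval and grows at rate at most $2\la$. Once its size is at least $\sqrt\la$, it gains each further member with probability at most $2\la/(2\la+\sqrt\la)$. Its expected final size is therefore at most $C\sqrt\la$, and we may take $m<1$ when $r\leq c\la^{-1/2}$.
\end{proof}

\section{Analysis of the second spatial model}

In this section we prove part 2 of Theorem \ref{S2thm}. Let $\rho=r\la^d$. We may assume that $\rho$, and hence $\la$, exceeds a large constant depending on $d$. Put
$$T=\tfrac14\log\rho,\qquad \ell=\lceil\la\rceil,\qquad B_i=i\ell e_1+\{0,\dots,\ell-1\}^d,\qquad \Delta_n=[nT,(n+1)T],$$
where $e_1=(1,0,\dots,0)$. A pair $z=(i,n)$ with $i\in\ZZ$ and $n\geq0$ is called a \emph{cell}. It is \emph{wet} if $B_i$ contains a pathogen at every time in $\Delta_n$. It is \emph{bad} if it is wet but one of $(i-1,n+1)$, $(i,n+1)$, $(i+1,n+1)$ is not.

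We identify the cell $(i,n)$ with the space-time point $(i\ell e_1,nT)$, and measure distances with the norm $\|(x,t)\|=\max\{|x|_\infty/\ell,|t|/T\}$. Let $Q(z,R)$ be the closed ball of radius $R$ around $z$ in $\ZZ^d\times[0,\infty)$. Define scales
$$R_0=T^2,\qquad R_{k+1}=2^kTR_k.$$
Then $R_k\geq T^{k+2}$ and $2^kT\leq R_k^{1/2}$, so $R_{k+1}\leq R_k^{3/2}$. Let $\BB_0$ be the set of bad cells, and let
$$\BB_{k+1}=\{z\in\BB_k:\ 100R_k<\|z-z'\|\leq R_{k+1}\mbox{ for some }z'\in\BB_k\}.$$

\begin{Prop}\label{sparse}
For every cell $z$ and every $k\geq0$, we have $P(z\in\BB_k)\leq R_{k+1}^{-8}e^{-cT}$.
\end{Prop}

\begin{Lemma}\label{start}
The cell $(0,1)$ is wet with probability at least $1-C\rho^{-c}$.
\end{Lemma}

We first deduce the theorem from these two statements. The idea is to start from a vertical line of cells and bend it around the bad cells, one scale at a time.

\begin{proof}[Proof of part 2 of Theorem \ref{S2thm}]
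With probability at least $1-C\rho^{-c}$, the cell $(0,1)$ is wet and, for every $k$, no point of $\BB_k$ lies within distance $R_{k+1}$ of $(0,1)$. We work on this event. Fix $N$, and choose $K$ with $R_{K+1}\geq N$. For $k=K,K-1,\dots,0$ we will construct a function $f_k$ on $[1,N]$, with $f_k(1)=0$ and Lipschitz constant at most $\sum_{j\geq k}800/(2^jT)\leq1$, such that
\begin{equation}\label{avoid}
|i-f_k(n)|>R_k\qquad\mbox{for all }(i,n)\in\BB_k\mbox{ with }1\leq n\leq N.
\end{equation}
We can take $f_K=0$.

Given $f_{k+1}$, let $S$ be the set of $(i,n)\in\BB_k$ with $1\leq n\leq N$ and $|i-f_{k+1}(n)|\leq400R_k$. By (\ref{avoid}), no point of $S$ is in $\BB_{k+1}$. So two points of $S$ are either within $100R_k$ of each other or more than $R_{k+1}$ apart, and the first relation divides $S$ into classes. Because $f_{k+1}$ is $1$-Lipschitz, points in different classes have second coordinates that differ by at least $R_{k+1}-800R_k\geq R_{k+1}/2$. For the same reason, every $(i,n)\in S$ has $n-1\geq R_{k+1}/2$.

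Within one class, the numbers $i-f_{k+1}(n)$ differ by at most $200R_k$. One of the two numbers $\pm200R_k$ is therefore more than $R_k$ away from all of them. Let $g$ equal this number on the time span of the class. Put $g(1)=0$, interpolate linearly, and keep $g$ constant after the last class. Then $|g|\leq200R_k$, and $g$ has Lipschitz constant at most $800/(2^kT)$. The function $f_k=f_{k+1}+g$ satisfies (\ref{avoid}), both for points of $S$ and for the other points of $\BB_k$.

None of the cells $(\lfloor f_0(n)\rfloor,n)$, $1\leq n\leq N$, is bad. The first one is wet, and consecutive first coordinates differ by at most one, so all of them are wet. As $N$ is arbitrary, the pathogens survive.
\end{proof}

To prove Proposition \ref{sparse}, we need to multiply the probabilities of failures in distant regions. These failures are not independent, because the evolution inside a region depends on what happens outside. We therefore use bounds that rely only on the randomness inside the region.

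For a space-time set $Q$, a \emph{$Q$-process} is a nonnegative right-continuous supermartingale $X$, for the filtration of all of $\Pi$, with three properties: $X_0$ is deterministic, the paths have locally finite variation, and $X$ jumps only at times of points of $\Pi$ located in $Q$. For an event $F$, define
$$\loc{F}_Q=\inf\{X_0:\ X\mbox{ is a $Q$-process and }X_\infty\geq1\mbox{ on }F\}.$$
Clearly $P(F)\leq\loc{F}_Q$. Also, $\loc F_Q$ is increasing and subadditive in $F$, and decreasing in $Q$. If $Q$ is bounded and $F$ is determined by the points in $Q$, then the conditional probabilities of $F$ form a $Q$-process, so $\loc F_Q=P(F)$. Finally,
\begin{equation}\label{product}
\loc{F\cap F'}_{Q\cup Q'}\leq\loc F_Q\,\loc{F'}_{Q'}\qquad\mbox{if }Q\cap Q'=\emptyset.
\end{equation}
Indeed, a $Q$-process $X$ and a $Q'$-process $X'$ have no common jumps, so $d(XX')=X_-\,dX'+X'_-\,dX$. Thus $XX'$ is a nonnegative local supermartingale, and hence a supermartingale.

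Call a birth \emph{$D$-durable} if it founds a type that lives for at least time $D$.

\begin{Lemma}\label{durable}
Let $S$ be a finite set of sites, let $N\geq1$, and suppose $Q\supset S\times[s,s'+D]$. Let $F$ be the event that one of the first $N$ births in $S\times[s,s']$ is $D$-durable. Let $F'$ be the event that there are at least $N$ such births and none of the first $N$ is $D$-durable. Then
$$\loc F_Q\leq Nre^{-D},\qquad \loc{F'}_Q\leq\exp(-Nre^{-D}).$$
\end{Lemma}

\begin{proof}
Let $Y^j$ equal $re^{-D}$ until the $j$th birth, and forever if there is no $j$th birth. From that birth on, let $Y^j$ be the conditional probability that the birth is $D$-durable. Then $Y^j$ is a martingale. It jumps only at the arrow that produces this birth and at the mark that kills the new type before age $D$. These points are in $Q$, and they are different for different $j$. The bounds follow by using the $Q$-processes $\sum_{j\leq N}Y^j$ and $\prod_{j\leq N}(1-Y^j)$.
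\end{proof}

Note that a $2T$-durable birth in $B_i\times\Delta_n$ makes the cell $(i,n+1)$ wet, and that $e^{-2T}=\rho^{-1/2}$.

\begin{proof}[Proof of Lemma \ref{start}]
Let $k=\lceil\la\rho^{-1/(4d)}\rceil$. Since $\la^d\geq\rho$, we have $k\leq2\la\rho^{-1/(4d)}<\ell$. Fix a nonzero $y\in\{0,\dots,k\}^d$, and let $Z_t$ be the graph distance from $y$ to $A_t$. While $0<Z_t<\infty$, it decreases at rate at least $\la$. It can increase only when the type of a chosen nearest pathogen dies, which happens at rate $1$. So the first time at which $Z$ increases or reaches zero has mean at most $dk/\la$. It follows that there is a birth at $y$ by time $1$ with probability at least $1-2dk/\la$.

By Markov's inequality, with probability at least $1-4dk/\la$ there are at least $k^d/2\geq\la^d\rho^{-1/4}/2$ births in $B_0\times\Delta_0$. By Lemma \ref{durable}, the probability that this happens but no such birth is $2T$-durable is at most $\exp(-\rho^{1/4}/2)$.
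\end{proof}

The \emph{extent} of a type is the diameter, for the norm $\|\cdot\|$, of the closure of the space-time set that it occupies. Let $G(z,R)$ be the event that every type meeting $Q(z,10R)$ has extent at most $R$. On this event, every death in $Q(z,10R)$ is caused by a mark in $Q(z,11R)$.

\begin{Lemma}\label{base}
For every cell $z$, we have $\loc{\{z\in\BB_0\}\cap G(z,R_0)}_{Q(z,11R_0)}\leq Ce^{-cT}$.
\end{Lemma}

\begin{proof}
Write $z=(i,n)$ and $Q=Q(z,11R_0)$, and let $E=\{z\mbox{ is wet}\}\cap G(z,R_0)$. Fix $i'$ with $|i'-i|\leq1$, and fix $y\in B_{i'}$. We first show that a birth at $y$ during $\Delta_n$ is very likely.

Let $Z_t$ be the graph distance from $y$ to $A_t$, and put $L=2d\ell$. On $E$, we have $Z_t\leq L$ throughout $\Delta_n$. Let $u=\la/(\la+2)$ and $\kappa=e^{-8d}/3$, so that $u^L\geq3\kappa$. For $t\in\Delta_n$, let $V_t=0$ if there has been a birth at $y$ in $(nT,t]$. Otherwise let
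$$V_t=3\quad\mbox{if }Z_t=0,\qquad V_t=2-u^{Z_t}\quad\mbox{if }Z_t\geq1.$$
If $V_t=3$, then at rate $1$ the type at $y$ dies and $V$ drops by at least $1$. If $V_t>0$ and $Z_t=k\in[1,L]$, then at rate at least $\la$ it drops by at least $u^{k-1}-u^k=2u^k/\la$, and at rate at most $1$ it rises by at most $u^k$. In both cases the drift of $V$ is at most $-3\kappa\leq-\kappa V_t$.

Let $\tau$ be the first time in $\Delta_n$ at which either $Z_t>L$, or some pathogen within distance $L$ of $y$ has its founder outside the spatial projection of $Q$. If there is no such time, let $\tau=(n+1)T$. Define $X^y_t=3$ for $t\leq nT$, and
$$X_t^y=e^{\kappa(t\wedge\tau-nT)}V_{t\wedge\tau}+3-V_{nT}\qquad\mbox{for }t\geq nT.$$
This is a supermartingale. Up to time $\tau$, every jump of $V$ is due to a point in $Q$, so $X^y$ is a $Q$-process. On $E$ we have $\tau=(n+1)T$, and so $X^y_\infty\geq e^{\kappa T}$ if there is no birth at $y$ during $\Delta_n$.

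Using the $Q$-process $2e^{-\kappa T}\ell^{-d}\sum_{y\in B_{i'}}X^y$, we obtain
$$\loc{E\cap\{\mbox{fewer than $\ell^d/2$ births occur in }B_{i'}\times\Delta_n\}}_Q\leq6e^{-\kappa T}.$$
By Lemma \ref{durable}, the corresponding bound for the event that at least $\ell^d/2$ births occur there and none is $2T$-durable is $\exp(-\rho^{1/2}/2)$. Summing over the three values of $i'$ gives the result.
\end{proof}

Next we show that types of large extent are rare. The point is to get a bound that does not depend on $\la$.

\begin{Lemma}\label{long}
Let $R'\geq R\geq R_0$, and let $H(z,R,R')$ be the event that some type founded in $Q(z,3R')$ has extent greater than $R$. Then both
$$P(H(z,R,R'))\qquad\mbox{and}\qquad\loc{H(z,R,R')\cap G(z,R')}_{Q(z,11R')}$$
are at most $(R')^{d+1}e^{-cR}$. Moreover, $P(G(z,R)^c)\leq e^{-cR}$.
\end{Lemma}

\begin{proof}
Write $Q=Q(z,11R')$ and $Q(z,3R')=S\times[s,s']$, and put $a=1/(8e^2d)$. Suppose a type founded in $S\times[s,s']$ has extent greater than $R$ but lives for less than time $aR$. Then a chain of $\lceil R\ell/2\rceil$ arrows starts from a site of $S$ and lies in a time interval $[j,j+2aR]$, where $j\in[s-1,s']$ is an integer. This event is determined by the points in $Q$. By (\ref{speed}), its probability is at most
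$$C\ell^d(R')^{d+1}Te^{-R\ell/2}\leq C(R')^{d+1}Te^{-R/4}.$$
If the initial type is founded in $S\times[s,s']$, the event that it lives for time $aR$ contributes $e^{-aR}$.

It remains to treat $aR$-durable births in $S\times[s,s']$. Let $D_t$ be the number of pathogens in $S$ that are killed during $[s,s']\cap[0,t]$ by marks in $Q$. Each pathogen dies at rate $1$, so
$$X_t=|S|+D_t+|S|\,\big(s'-(t\vee s)\wedge s'\big)$$
is a $Q$-process, with $X_0\leq C\la^d(R')^{d+1}T$. Two births at the same site are separated by a death there. So on $G(z,R')$, the number of births in $S\times[s,s']$ is at most $X_\infty$. Let $N=\lceil X_0e^{aR/2}\rceil$. The event that $G(z,R')$ occurs and there are more than $N$ births contributes at most $X_0/N\leq e^{-aR/2}$. By Lemma \ref{durable}, the event that one of the first $N$ births is $aR$-durable contributes at most
$$Nre^{-aR}\leq C\rho(R')^{d+1}Te^{-aR/2}.$$
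Since $\rho=e^{4T}$ and $R\geq T^2$, the second quantity in the statement is at most $(R')^{d+1}e^{-cR}$. The same argument, with $Q$ replaced by all of space-time, bounds $P(H(z,R,R'))$.

Finally, a type that meets $Q(z,10R)$ and has extent in $(2^jR,2^{j+1}R]$ was founded in $Q(z,12\cdot2^jR)$. Hence $G(z,R)^c\subset\bigcup_{j\geq0}H(z,2^jR,2^{j+2}R)$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
Let $F_k(z)=\{z\in\BB_k\}\cap G(z,R_k)$ and $p_k=\sup_z\loc{F_k(z)}_{Q(z,11R_k)}$. Suppose $F_{k+1}(z)$ occurs. Then $z$ and some $z'$ with $100R_k<\|z-z'\|\leq R_{k+1}$ are both in $\BB_k$. If $G(z,R_k)$ or $G(z',R_k)$ fails, then a type of extent greater than $R_k$ meets $Q(z,2R_{k+1})$. On $G(z,R_{k+1})$, this type was founded in $Q(z,3R_{k+1})$. Therefore
$$F_{k+1}(z)\subset\big(H(z,R_k,R_{k+1})\cap G(z,R_{k+1})\big)\cup\bigcup_{z'}\big(F_k(z)\cap F_k(z')\big).$$
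The balls $Q(z,11R_k)$ and $Q(z',11R_k)$ are disjoint subsets of $Q(z,11R_{k+1})$. By (\ref{product}) and Lemma \ref{long},
\begin{equation}\label{rec}
p_{k+1}\leq9R_{k+1}^2p_k^2+R_{k+1}^{d+1}e^{-cR_k}.
\end{equation}
By Lemma \ref{base}, there is $b>0$ such that, for large $T$, the inequality
$$p_k\leq R_{k+1}^{-8}\exp(-2^kbT)$$
holds for $k=0$. Suppose it holds for $k$. Since $R_{k+2}\leq R_{k+1}^{3/2}\leq R_k^{9/4}$ and $2^kT\leq R_k^{1/2}$, each term on the right of (\ref{rec}) is at most $\frac12R_{k+2}^{-8}\exp(-2^{k+1}bT)$ when $T$ is large. So the inequality holds for all $k$. The proposition follows because $P(z\in\BB_k)\leq p_k+P(G(z,R_k)^c)$.
\end{proof}

\section{Analysis of the third spatial model}

In this section we prove part 2 of Theorem \ref{S3thm}. Let $M$ be a large constant, and put $\ell=\lceil M/r\rceil\leq2M/r$. We begin with the case $d\geq2$. The idea is that a thinly occupied region has a large boundary relative to its population, so it produces types faster than it loses them.

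\begin{proof}[Proof of part 2 of Theorem \ref{S3thm} for $d\geq2$]
Take $M\geq32$ and assume $r^2\la\geq64M$, so that $r\la\geq32\ell$. Regard $\ZZ^2$ as a coordinate plane in $\ZZ^d$. For $u\in\ZZ^2$, let
$$w_u(x)=e^{-|x-\ell u|_1/\ell},\qquad w_u(A)=\sum_{x\in A}w_u(x),\qquad W=w_u(\ZZ^d).$$
Note that $rW\geq r\ell\geq M$ and that $\sum_uw_u(x)\leq5$ for all $x$. Writing $x\sim y$ for neighbors, we claim that
\begin{equation}\label{iso}
w_u(A)\leq4\ell\sum_{x\in A,\ y\notin A,\ x\sim y}w_u(y)\qquad\mbox{whenever }w_u(A)\leq W/2.
\end{equation}
This is a standard isoperimetric inequality for product measures; compare Bobkov and Houdr\'e (1997). To check it, let $Y$ and $Y'$ be independent with law $\pi(k)\propto e^{-|k|/\ell}$ on $\ZZ$. The mass of a tail of $\pi$ is at most $2\ell$ times the mass of its first point. So for bounded $f$,
$$E|f(Y)-f(Y')|\leq2E|f(Y)-f(0)|\leq4\ell\sum_k|f(k+1)-f(k)|\min\{\pi(k),\pi(k+1)\}.$$
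Changing one coordinate at a time gives the same bound, summed over the edges of $\ZZ^d$, for the product measure $w_u/W$. Taking $f=1_A$ yields (\ref{iso}).

With positive probability the process reaches any given box filled with pathogens of distinct types. So we may start from such a box, large enough that $w_0(A_0)>W/2$. Let $\sigma_u=\inf\{t:w_u(A_t)>W/2\}$, so that $\sigma_0=0$. Let $N_u(t)$ be $w_u(A_0)$ plus the sum of $w_u(y)$ over the sites $y$ of all births up to time $t$, counted with multiplicity. Define
$$H_u(t)=\sum_S\min_{x\in S}w_u(x)-\frac r{16}N_u(t),$$
where $S$ runs over the sets occupied by the types alive at time $t$. Then $H_u(0)\geq0$. For a finite set $\Gamma\subset\ZZ^2$, we will show that
$$X_t=\exp\Big(-\frac15\sum_{u\in\Gamma}H_u(t\wedge\sigma_u)\Big)$$
is a supermartingale.

Fix $t$, and let $w$ be $\frac15$ of the sum of the $w_u$ over those $u\in\Gamma$ with $\sigma_u>t$. Then $w\leq1$. The type occupying $S$ dies at rate $|S|$, and its death multiplies $X$ by at most $\exp(\min_Sw)\leq1+2\min_Sw$. So deaths contribute at most $2w(A_t)X_t$ to the drift.

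A mutant birth at $y$ multiplies $X$ by at most $e^{-3w(y)/4}\leq1-w(y)/2$. A clonal birth from $x$ onto $y$ lowers the minimum of $w_u$ over the type by at most
$$(w_u(x)-w_u(y))^+\leq(e^{1/\ell}-1)w_u(y)\leq rw_u(y)/16.$$
It therefore multiplies $X$ by at most $e^{rw(y)/8}\leq1+rw(y)/4$. So each pair $x\sim y$ with $x\in A_t$ and $y\notin A_t$ contributes at most $-\la rw(y)X_t/4$ to the drift. By (\ref{iso}), the total contribution of births is at most $-\la rw(A_t)X_t/(16\ell)\leq-2w(A_t)X_t$. Thus $X$ is a supermartingale, with $X_0\leq1$.

Suppose the pathogens die out. Then $\{u:\sigma_u<\infty\}$ is finite and contains $0$. The outer boundary of the component of $0$ in this set contains a circuit $\Gamma$ around $0$, with diagonal steps allowed. Each $u\in\Gamma$ has $\sigma_u=\infty$ and has a neighbor $v$ with $\sigma_v<\infty$. Then $N_u(\infty)\geq w_u(A_{\sigma_v})\geq W/(2e)$. No types are left at the end, so $H_u(\infty)\leq-rW/(32e)\leq-M/(32e)$. For a given $\Gamma$, this forces $X_\infty\geq e^{M|\Gamma|/(160e)}$, which has probability at most $e^{-M|\Gamma|/(160e)}$. There are at most $n8^n$ circuits of length $n$ around $0$. For large $M$, the probability of extinction is therefore less than one.
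\end{proof}

For $d=1$ we use a comparison with an attractive process, which will also be needed in Section 5. Let $\xi_t$ be the process started from $\{0\}$ in which births follow the arrows and deaths occur as follows. At each mark, on a site $x$ say, sample an independent bond percolation on $\ZZ^d$ with parameter $1-r$, and empty the whole cluster of $x$.

\begin{Lemma}\label{forest}
Model S3 can be coupled with $\xi$ so that $\xi_t\subset A_t$ for all $t$.
\end{Lemma}

\begin{proof}
Join each living pathogen to its parent, if the parent is alive, and give this edge the label of the arrow that caused the birth. The members of a type die together, so the types are the clusters of clonal edges in this forest. We generate the process without looking at a label until it is needed. A birth adds an edge with a new label. At a mark on an occupied site $x$, we explore the clonal cluster of $x$. This reveals only edges with an endpoint in the cluster, and all of these edges then disappear.

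The labels of the remaining edges are thus always unrevealed. So each death removes the cluster of $x$ in an independent percolation with parameter $1-r$ on the current forest. The forest is a subgraph of $\ZZ^d$, so we may take this percolation to be the restriction of the one used for $\xi$. Both births and deaths then preserve the inclusion.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{S3thm} for $d=1$]
A mark at $x$ empties an interval $[x-G,x+G']$ in $\xi$, where $G$ and $G'$ are independent and $P(G\geq k)=P(G'\geq k)=(1-r)^k\leq e^{-Mk/\ell}$. Let $\tau=M\ell/\la$. For $i+n$ even, call $(i,n)$ \emph{open} if the following hold during $[n\tau,(n+1)\tau]$.
\begin{itemize}
\item[(a)] Chains of arrows lead from $i\ell$ to $(i-1)\ell$ and to $(i+1)\ell$.
\item[(b)] No emptied interval meets $[(i-1)\ell,(i+1)\ell]$.
\end{itemize}
An infinite oriented path of open sites from $(0,0)$ implies that $\xi$ survives.

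Condition (a) fails with probability at most $2/M$, independently for different sites. Let $\Gamma$ be a finite set of sites $(i,n)$, and let $N$ be the number of pairs consisting of a mark and a site of $\Gamma$ at which that mark violates (b). One mark belongs to at most $(G+G')/\ell+3$ pairs. By the exponential formula for Poisson processes,
$$\log Ee^{MN/2}\leq|\Gamma|\,\tau\,E\Big[(2\ell+1+G+G')e^{(M/2)((G+G')/\ell+3)}\Big]\leq Ce^{3M/2}\tau\ell\,|\Gamma|.$$
Since $\tau\ell\leq4M^3/(r^2\la)$, this is at most $|\Gamma|$ once $r^2\la$ exceeds a constant depending on $M$. In that case (b) fails at every site of $\Gamma$ with probability at most $e^{(1-M/2)|\Gamma|}$.

Arrows and marks are independent, so all sites of any finite set $\Gamma$ are closed with probability at most $p^{|\Gamma|}$, where $p=2/M+e^{1-M/2}$. For small $p$, this bound implies that $(0,0)$ is in an infinite open path with positive probability, by the contour argument in Section 10 of Durrett (1984). Choosing $M$ large completes the proof.
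\end{proof}

\section{Analysis near the critical value}

In this section we prove Theorem \ref{critthm}. Put $\ee=1-r$, and allow constants to depend on $\la_0$. We work in a finite box $\Lambda$ centered at the origin, with more than one site, and on a time interval $[0,T]$. Here $T$ is arbitrary, and no constant depends on $\Lambda$ or $T$. A \emph{path} moves forward in time from $(0,0)$ to time $T$. It may jump along arrows, and it may not cross a mark.

We use three facts about a Poisson process $\omega$ with finite intensity $\nu$; see Last and Penrose (2017). Write $\omega+z$ for $\omega$ with the point $z$ added, and put $\nabla_zf=f(\omega+z)-f(\omega)$ for bounded $f$.
\begin{itemize}
\item Mecke's formula: $E\sum_{z\in\omega}g(z,\omega)=\int Eg(z,\omega+z)\,\nu(dz)$ for $g\geq0$.
\item Russo's formula: the derivative of $Ef$ with respect to $\nu$, in the direction $\nu'$, is $\int E\nabla_zf\,\nu'(dz)$.
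\item The Poincar\'e inequality: ${\rm Var}\,f\leq\int E(\nabla_zf)^2\,\nu(dz)$.
\end{itemize}

\subsection{Extinction}

The idea is that a clone is of no use if its parent would have placed it there again before it reproduces. Call an arrow $x\to y$ at time $s$ \emph{repeated} if there is another arrow $x\to y$ at a time $t\in(s,T]$ and no arrow leaves $y$ during $(s,t)$. Delete all arrows that are both repeated and clonal, and call the others \emph{kept}. Let $U$ be the indicator that some path uses only kept arrows. We now let marks occur at rate $\delta\in[1,2]$, and set $\varphi(\ee,\delta)=EU$. Thus $\varphi(0,\delta)$ is the probability that the contact process in $\Lambda$ with death rate $\delta$ is alive at time $T$.

\begin{Lemma}\label{delete}
For Models S2 and S3 restricted to $\Lambda$, we have $P(A_T\neq\emptyset)\leq\varphi(\ee,1)$.
\end{Lemma}

\begin{Prop}\label{diffineq}
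For $\la_c\leq\la\leq\la_0$, we have $-\partial_\delta\varphi\leq C_1(-\partial_\ee\varphi+\varphi)$, where $C_1\geq1$ is a constant.
\end{Prop}

\begin{proof}[Proof of part 1 of Theorem \ref{critthm}]
By Proposition \ref{diffineq}, the function $h(u)=\varphi((1-u)\ee,1+u\ee/C_1)$ satisfies $h'\geq-h$ on $[0,1]$. By Lemma \ref{delete},
$$P(A_T\neq\emptyset)\leq h(0)\leq e\,h(1)=e\,\varphi(0,1+\ee/C_1).$$
Let $\Lambda\uparrow\ZZ^d$ and then $T\to\infty$. The right-hand side tends to zero if $\la<\la_c(1+\ee/C_1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{delete}]
Condition on the arrows and their labels. A pathogen born through a deleted arrow $x\to y$ is declared \emph{hidden} until the next kept arrow $x\to y$. Such an arrow occurs by time $T$, and no arrow leaves $y$ in the meantime. So hidden pathogens do not give birth. The parent of a hidden pathogen is therefore not hidden, and it has the same type, so the two die together.

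Let $A'_t$ be the set of sites holding a pathogen that is not hidden. Then $A'_T=A_T$. By the above, $A'$ can gain a site $y$ only at a kept arrow $x\to y$ with $x\in A'$.

Let $v_t(B)$ be the conditional probability that $B\times\{t\}$ is joined to time $T$ using kept arrows and avoiding marks of rate $1$. The function $v_t$ is increasing, so $v_t(A'_t)$ does not jump up at an arrow. It is also submodular, being the probability that $B$ meets a certain random set. Between arrows, therefore,
$$\partial_tv_t(B)=\sum_{x\in B}[v_t(B)-v_t(B\setminus\{x\})]\leq\sum_S[v_t(B)-v_t(B\setminus S)]$$
for every partition of $B$ into sets $S$. Apply this to the partition of $A'_t$ by type. In both models each type dies at rate at least $1$, so $v_t(A'_t)$ is a supermartingale. Hence the conditional probability that $A_T\neq\emptyset$ is at most $v_0(\{0\})$, whose mean is $\varphi(\ee,1)$.
\end{proof}

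\begin{proof}[Proof of Proposition \ref{diffineq}]
Let $\omega$ be the configuration of marks and labeled arrows, and let $\nu$ be the intensity of the labeled arrows. Let $\zeta$ denote a mark at $(y,t)$, and let ${\cal P}(y,t)$ be the event that $U(\omega)=1$ and $U(\omega+\zeta)=0$. Put
$$D=-\partial_\delta\varphi=\sum_y\int_0^TP({\cal P}(y,t))\,dt,\qquad I^\pm=\int P(\nabla_zU=\pm1)\,\nu(dz),\qquad J=-\partial_\ee\varphi.$$
Here $J$ is the expected number of repeated arrows whose label is pivotal, meaning that changing the label changes $U$.

Adding an arrow $z$ from $x$ to $y$ can make only one other arrow become repeated, namely the last arrow $z'$ from $x$ to $y$ before $z$. If adding $z$ changes $U$ from $1$ to $0$, then in the new configuration $z'$ is repeated and its label is pivotal. Since $z'$ determines $z$, Mecke's formula gives $I^-\leq J$.

Next, multiplying $\la$ and $\delta$ by a common factor has the same effect as multiplying $T$ by that factor. Increasing $T$ can only decrease $U$, since paths must be longer and repeated arrows stay repeated. By Russo's formula, $I^+-I^--\delta D\leq0$. We have shown that
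\begin{equation}\label{II}
I^-\leq J,\qquad I^+\leq2D+J.
\end{equation}

Let $s>0$ be a small constant, to be chosen below. At most one site $y$ satisfies ${\cal P}(y,t)$ for a given $t$, so the times $t>T-s$ contribute at most $s\varphi$ to $D$. For each $y$, fix a neighbor $x=x(y)$ in $\Lambda$. For $t\leq T-s$, call $(y,t)$ \emph{crowded} if some arrow touches $\{x,y\}$ during $(t,t+s]$.

\smallskip\noindent{\it Crowded points.} Apply Mecke's formula to the first such arrow $z$, which occurs at time $t_z$. The probability that $(y,t)$ is crowded and ${\cal P}(y,t)$ holds equals
$$\int P\big(\omega+z\in{\cal P}(y,t),\mbox{ and no arrow of $\omega$ touches $\{x,y\}$ during }(t,t_z)\big)\,\nu(dz),$$
where the integral is over the arrows touching $\{x,y\}$ during $(t,t+s]$. These arrows have total intensity at most $8d\la_0s$, and a given arrow touches $\{x(y),y\}$ for at most $k=4d+2$ values of $y$. The event in the integrand splits into three cases.
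\begin{itemize}
\item If $\omega\in{\cal P}(y,t)$, the total contribution to $D$ is at most $8d\la_0sD$.
\item If $U(\omega)=0$, then $\nabla_zU=1$. The total contribution is at most $ksI^+$.
\item Otherwise, $U(\omega+\zeta)=1$ and $U(\omega+\zeta+z)=0$. Moreover, $\omega$ has no mark on $y$ during $(t,t_z)$, because a path in $\omega+z$ through $(y,t)$ stays at $y$ until time $t_z$. So $\zeta$ is the last mark on $y$ before $t_z$ in $\omega+\zeta$. For fixed $y$ and $z$, Mecke's formula for the marks bounds the integral over $t$ by $\delta^{-1}P(\nabla_zU=-1)$. The total contribution is at most $kI^-$.
\end{itemize}

\smallskip\noindent{\it Uncrowded points.} Let $\omega^\circ$ be $\omega$ with all marks on $\{x,y\}$ and all arrows touching $\{x,y\}$ during $(t,t+s]$ removed. Suppose $(y,t)$ is not crowded and ${\cal P}(y,t)$ holds. Then $\omega^\circ$ has two properties, where paths use only kept arrows:
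\begin{itemize}
\item[(i)] some path is at $y$ throughout $[t,t+s]$;
\item[(ii)] every path is at $x$ or $y$ at time $t$.
\end{itemize}
Independently of $\omega^\circ$, with probability at least some $c(s)>0$, the removed points are exactly the following five, in this order:
$$y\to x,\qquad\mbox{a mark on }y,\qquad x\to y,\qquad\mbox{a mark on }x,\qquad x\to y.$$
In this pattern, the first arrow is not repeated and the middle arrow is repeated. We claim that if $\omega^\circ$ satisfies (i) and (ii), then the label of the middle arrow is pivotal.

Inserting the pattern can change whether an old arrow is repeated only if that arrow occurs before time $t$, enters a site $v\in\{x,y\}$, and is followed by no arrow out of $v$ up to time $t$. A path using such an arrow is at $v$ at time $t$. If $v=y$, the arrow is not repeated after the insertion, because the pattern begins with an arrow out of $y$. So the path in (i) still reaches $(y,t)$. If the middle arrow is mutant, this path continues from $y$ to $x$ and back to $y$, and $U=1$. If the middle arrow is clonal, it is deleted, and the two marks block every path that is at $x$ or $y$ at time $t$. Any other path would be a path in $\omega^\circ$, contrary to (ii). So $U=0$, which proves the claim.

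It follows that the probability that $(y,t)$ is not crowded and ${\cal P}(y,t)$ holds is at most $c(s)^{-1}$ times the probability that there is a repeated arrow $x\to y$ with a pivotal label during $(t,t+s]$. The total contribution to $D$ is at most $sJ/c(s)$.

\smallskip
Adding the contributions and using (\ref{II}), we get
$$D\leq s\varphi+(8d\la_0+2k)sD+\big(ks+k+s/c(s)\big)J.$$
Choosing $s$ so that $(8d\la_0+2k)s=1/2$ completes the proof.
\end{proof}

\subsection{Survival}

Let $\mu$ be a translation invariant measure on the finite nonempty subsets of $\ZZ^d$. Consider the contact process with birth rate $\la$ and death rate $1$ in which, in addition, each set $S$ is emptied at rate $\mu(S)$. We call these extra events \emph{catastrophes}. Put
$$K=\frac{e^{4d\la_0}}{1-e^{-1}},\qquad\alpha=\sum_{S\ni0}\mu(S)K^{|S|}.$$

\begin{Lemma}\label{plates}
If $\la\leq\la_0$ and $\la e^{-3\alpha}>\la_c$, then the contact process with catastrophes survives with positive probability.
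\end{Lemma}

\begin{proof}
For $u\in[0,1]$, take arrows at rate $\la e^{-2\alpha(1-u)}$, marks at rate $e^{\alpha(1-u)}$, and catastrophes with intensity $u\mu$. Let $U$ now be the indicator that there is a path in $\Lambda$ that avoids the catastrophes, and let $\psi(u)=EU$. Call a point $z$ \emph{pivotal} if $\nabla_zU\neq0$. Let $I_a$ and $I_m$ be the integrals of $P(z\mbox{ is pivotal})$ against the intensities of the arrows and of the marks. By Russo's formula,
\begin{equation}\label{psi}
\psi'(u)=2\alpha I_a+\alpha I_m-\sum_S\mu(S)\int_0^TP((S,t)\mbox{ is pivotal})\,dt.
\end{equation}
A pivotal catastrophe at time $t$ must contain the position at time $t$ of any chosen path. So the times $t>T-1$ contribute at most $\alpha\psi$ to the last term.

Fix $S$ and $t\leq T-1$, and replace $S$ by $S\cap\Lambda$. Let $W$ be the set of possible marks on $S$ and arrows touching $S$ during $(t,t+1]$, and let $\nu$ be their intensity. Condition on all points outside $W$, and let $\pi$ be the conditional probability that $U=1$. The catastrophe $(S,t)$ can be pivotal only if no path avoids $S\times[t,t+1]$, and this condition does not involve the points in $W$. When it holds, $U=0$ as soon as $W$ contains no arrow and contains a mark on each site of $S$, so $1-\pi\geq K^{-|S|}$. In all cases, then, the conditional probability that $(S,t)$ is pivotal is at most $K^{|S|}\pi(1-\pi)$. By the Poincar\'e inequality,
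$$P((S,t)\mbox{ is pivotal})\leq K^{|S|}\int_WP(z\mbox{ is pivotal})\,\nu(dz).$$
When we sum over $S$ with weight $\mu(S)$ and integrate over $t$, each mark receives weight at most $\alpha$ and each arrow receives weight at most $2\alpha$. By (\ref{psi}), we get $\psi'\geq-\alpha\psi$, and so $\psi(1)\geq e^{-\alpha}\psi(0)$. For $u=0$ we have a supercritical contact process. The lemma follows by letting $\Lambda\uparrow\ZZ^d$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{critthm}]
We will show that for small $\ee$, the occupied set contains a contact process with catastrophes whose birth rate is at least $r\la$, and for which
\begin{equation}\label{tail}
\sum_{S\ni0,\ |S|=k}\mu(S)\leq k(C\ee)^{k-1}\quad\mbox{for }k\geq2,\qquad\mu(\{0\})=0.
\end{equation}
Then $\alpha\leq C\ee$ for small $\ee$, and Lemma \ref{plates} gives survival whenever $\ee\leq c(\la-\la_c)$.

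For Model S3, we use Lemma \ref{forest}. For small $\ee$ the percolation clusters are finite. Clusters of size one produce ordinary deaths at rate at most $1$, and the larger clusters are the catastrophes. The left-hand side of (\ref{tail}) is $k$ times the probability that the cluster of $0$ has $k$ sites. Counting spanning trees shows that this probability is at most $(C\ee)^{k-1}$.

For Model S2 with $d=1$, we change the construction. Attach to each clonal arrow an independent exponential lifetime with mean $1$ and an independent private family of arrows of rate $\la\ee$. A type with one member evolves as before, until a clonal arrow $x\to y$ gives it a second member. From then on, it uses the attached lifetime in place of the marks and the private arrows in place of the clonal arrows. It still uses the common mutant arrows. This construction gives the law of Model S2.

For every clonal arrow $x\to y$, whether it is used or not, let the interval $\{x,y\}$ grow along the private arrows without obstruction, and empty it at the end of the attached lifetime. These events form a Poisson process, independent of the marks and the mutant arrows, whose intensity is dominated by a time-homogeneous one. Every death in Model S2 is covered by one of them or by a mark. So $A_t$ contains the contact process that uses the mutant arrows, all marks, and these catastrophes. The intervals are created at rate $2\la\ee$ per site, grow at rate $2\la\ee$, and stop at rate $1$. Hence an interval reaches size $k$ with probability at most $(2\la\ee)^{k-2}$, and (\ref{tail}) follows.
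\end{proof}

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn M. Aizenman and G. Grimmett (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. {\it J. Statist. Phys.} {\bf 63}, 817--835.

\mn J. Bertoin (2022). A model for an epidemic with contact tracing and cluster isolation, and a detection paradox. arXiv:2201.01924.

\mn S. G. Bobkov and C. Houdr\'e (1997). Isoperimetric constants for product probability measures. {\it Ann. Probab.} {\bf 25}, 184--205.

\mn B. Durand, A. Romashchenko and A. Shen (2012). Fixed-point tile sets and their applications. {\it J. Comput. System Sci.} {\bf 78}, 731--764.

\mn R. Durrett (1984). Oriented percolation in two dimensions. {\it Ann. Probab.} {\bf 12}, 999--1040.

\mn P. G\'acs (1986). Reliable computation with cellular automata. {\it J. Comput. System Sci.} {\bf 32}, 15--78.

\mn C. Grejo, F. Lopes, F. Machado and A. Rold\'an-Correa (2024). A stochastic model for immune response with mutations and evolution. arXiv:2404.17950.

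\mn G. Last and M. Penrose (2017). {\it Lectures on the Poisson Process.} Cambridge University Press, Cambridge.

\mn T. M. Liggett (1999). {\it Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer, Berlin.

\mn T. M. Liggett, R. B. Schinazi and J. Schweinsberg (2008). A contact process with mutations on a tree. {\it Stochastic Process. Appl.} {\bf 118}, 319--332.

\mn F. Lopes and A. Rold\'an-Correa (2025). A contact process with stronger mutations on trees. arXiv:2509.08112.

\mn R. B. Schinazi and J. Schweinsberg (2008). Spatial and non-spatial stochastic models for immune response. {\it Markov Process. Related Fields} {\bf 14}, 255--276. arXiv:math/0512009.

\mn G. Shafer and V. Vovk (2001). {\it Probability and Finance: It's Only a Game!} Wiley, New York.

\end{document}
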